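\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{\bf\large Seifert Electromagnetic Knots and Hopfions of Arbitrary Knot Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shi and Hirayama showed that Ra\~nada's electromagnetic knot, of Hopf index one, solves Ferreira's conformal nonlinear $\sigma$ model. This solution is extended in two directions. For all coprime $p,q$ with $p/q$ close enough to $1$, a null solution of the vacuum Maxwell equations is constructed whose magnetic lines form the $(p,q)$ Seifert fibration at every time. It solves the $\sigma$ model with Hopf index $pq$, and it answers a question of Bode and Peralta-Salas. When a light-like current is allowed, every framed link is realized by a smooth solution of the $\sigma$ model, and every continuous configuration is a uniform limit of initial values of global solutions. The currents and energies of these solutions are obtained.
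\end{abstract}

\section{Introduction}

Electromagnetic knots are solutions of the vacuum Maxwell equations
\begin{equation}
dH=0,\qquad d{*H}=0
\label{Maxwell}
\end{equation}
with linked or knotted field lines. In Ra\~nada's example \cite{Ranada} the magnetic lines form a Hopf fibration at every time. Its rescalings of Hopf index $n^2$ \cite{RT} have the same lines. The fields of \cite{AT} are fibred by torus knots at one instant, but their topology then changes. With Bateman's method, torus knots \cite{Kedia} and later all links \cite{Bode} were realized as permanent field lines. In those fields the remaining lines are in general not closed. Bode and Peralta-Salas \cite{BP} therefore asked whether a Bateman field can realize a foliation of $S^3$ by circles (a Seifert fibration) other than that of Hopf. They realized the positive Seifert fibrations by divergence-free Legendrian vector fields, but could not impose the remaining Maxwell equation.

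Closed lines are also what Ferreira's conformal nonlinear $\sigma$ model (CNLSM) \cite{Fer} requires. Its field is a map $\bm n$ from Minkowski space to $S^2$, and its Lagrangian density is $-\frac14H_{\mu\nu}H^{\mu\nu}$ with
\begin{equation}
H_{\mu\nu}=\tfrac12\,\bm n\cdot(\partial_\mu\bm n\times\partial_\nu\bm n).
\end{equation}
Thus $H=\bm n^*\omega$, where $\omega$ is half the area form, and the magnetic lines lie in the preimages of points. The Hopf index $Q_H$ is the linking number of two regular preimages. If the stereographic coordinate of $\bm n$ is written as $u=\sqrt{(1-g)/g}\,e^{i\Phi}$, then $H=dg\wedge d\Phi$. The field equation is
\begin{equation}
\partial_\mu(H^{\mu\nu}\partial_\nu\bm n)=0,\qquad\text{that is,}\qquad d{*H}\wedge d\bm n=0 .
\label{FE}
\end{equation}
Ferreira found solutions whose regular preimages are torus knots and links. Shi and Hirayama \cite{SH} noticed that Ra\~nada's knot is a further solution, which is free of sources, and they computed the charges and currents carried by Ferreira's solutions.

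In this paper we prove the following two statements.

\medskip\noindent
{\bf (A)} {\it There is $\epsilon_0>0$ with the following property. For all coprime positive integers $p,q$ with $|q-p|<\epsilon_0(q+p)$, Eq.~(\ref{Maxwell}) has a real-analytic, nowhere vanishing, null solution $H$ of Bateman's form and of finite energy, whose magnetic lines foliate $\mathbb R^3\cup\{\infty\}$ by circles at every time. Two of the circles form a Hopf link, and all the others are $(p,q)$ torus knots. Moreover $H=\bm n^*\omega$ for a solution $\bm n$ of the CNLSM with $|Q_H|=pq$. The map $\bm n$ is locally Lipschitz, and real-analytic away from the two exceptional lines.}

\medskip\noindent
{\bf (B)} {\it (i) For every oriented framed link $L\subset\mathbb R^3$, the CNLSM has a $C^\infty$ solution on all of Minkowski space such that, at every time, $\bm n$ equals the north pole outside a compact set, and every other value is regular with preimage isotopic to $L$ as a framed link. In particular every knot type occurs with every Hopf index.

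(ii) Every continuous map $\mathbb R^3\cup\{\infty\}\to S^2$ is a uniform limit of maps $\bm n|_{t=0}$, where $\bm n$ is a global $C^\infty$ solution whose field $H$ has compact spatial support at every time.}

\medskip
Statement (A) contains the solution of \cite{SH} as the case $p=q=1$. It covers $(p,p+1)$ for all large $p$, and so answers the question of \cite{BP} affirmatively. To our knowledge, (B) gives the first solutions of the CNLSM whose preimages are not torus links.

In Sec.~2 we describe the class of solutions to be used and prove (B). In Sec.~3 we reduce (A) to a condition on one holomorphic function of one variable, which is solved in Sec.~4. Sec.~5 deals with currents and energies, and Sec.~6 is a summary.

\section{Hopfions and Legendrian curves}

We use the Bateman variables of \cite{Kedia},
\begin{equation}
\alpha=\frac{r^2-t^2-1+2iz}{r^2-(t-i)^2},\qquad
\beta=\frac{2(x-iy)}{r^2-(t-i)^2},\qquad r^2=x^2+y^2+z^2 .
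\end{equation}
They satisfy $|\alpha|^2+|\beta|^2=1$ and $\nabla\alpha\times\nabla\beta=i(\partial_t\alpha\nabla\beta-\partial_t\beta\nabla\alpha)$. In other words, $\Pi=(\alpha,\beta)$ maps space-time to the unit sphere $S^3\subset\mathbb C^2$, and
\begin{equation}
*\,\Pi^*\Omega=\pm i\,\Pi^*\Omega,\qquad \Omega=dz_1\wedge dz_2,
\label{SD}
\end{equation}
with a fixed sign that depends on conventions. Global coordinates on $S^3\setminus\{(1,0)\}$ are given by
\begin{equation}
A=\frac{\beta}{1-\alpha}=\frac{x-iy}{1+i(t-z)},\qquad
{\rm Im}\,\frac{1+\alpha}{1-\alpha}=t+z-|A|^2(t-z).
\end{equation}
These relations can be solved uniquely for $(x,y,z)$, and the result is a straight motion with unit speed. So the fibres of $\Pi$ are light rays, and the restriction $\Pi_t$ to any time $t$ is a diffeomorphism from $\mathbb R^3$ onto $S^3\setminus\{(1,0)\}$.

The complex lines tangent to $S^3$ form the standard contact structure $\xi$. A curve tangent to $\xi$ is called Legendrian. The relevance of such curves to Bateman fields was discovered by Bode \cite{Bode}. We call a smooth map $f:S^3\to S^2$ \emph{admissible} if $\ker df\subset\xi$ wherever $df$ has rank two. Equivalently, $f^*\omega$ vanishes on $\xi$. The forms ${\rm Re}\,\Omega$ and ${\rm Im}\,\Omega$ vanish on $\xi$ and are independent at each point of $S^3$. They therefore span the two-forms with this property, and
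\begin{equation}
f^*\omega={\rm Re}(h\Omega)
\label{h}
\end{equation}
for a smooth complex function $h$ on $S^3$.

Put $\bm n=f\circ\Pi$. By (\ref{SD}), $*H=\mp\Pi^*{\rm Im}(h\Omega)$. Hence $d{*H}\wedge d\bm n$ is the pull-back of a four-form on $S^3$, and it vanishes. Thus \emph{every admissible map gives a global solution of the CNLSM}. If $h$ is the restriction of a holomorphic function, then $d(h\Omega)=0$ and $H$ is a Bateman solution of (\ref{Maxwell}).

Locally, this is the known fact that shear-free congruences carry null force-free fields containing free functions \cite{BGJ,MA}; Eq.~(\ref{FE}) is the force-free condition written in Euler potentials \cite{GJ}. Our task is the global one of finding admissible maps.

We use three standard facts about contact three-manifolds \cite[Secs.~2.5, 3.3]{Geiges}, \cite{Etnyre}. Every knot is isotopic to a Legendrian knot. A stabilization, performed in a small ball, keeps the knot type and lowers the contact framing by one. Any two Legendrian knots have contactomorphic neighbourhoods.

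Let $S^1\times D^2$ be a solid torus embedded in $S^3$. We claim that \emph{an isotopy supported in its interior makes all the circles $S^1\times\{x\}$ with $x$ near $0$ Legendrian}. Applying the first two facts inside the torus, we make the core Legendrian, with the product framing exceeding the contact framing by some $m\ge1$. Now consider $S^1\times\mathbb R^2$ with the contact form
\begin{equation}
\cos(ms)\,dx_1-\sin(ms)\,dx_2 .
\end{equation}
All the circles $(x_1,x_2)={\rm const}$ are Legendrian. The contact orientation is $ds\wedge dx_1\wedge dx_2$, and the contact planes make $m$ left-handed turns along each circle. So here too the product framing exceeds the contact framing by $m$. By the third fact, our core has a second tubular neighbourhood, with the same framing as the first, whose circles are Legendrian. Tubular neighbourhoods with the same framing are ambient isotopic near the core, which proves the claim.

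To prove (B)(i), take disjoint solid tori around the components of $\Pi_0(L)$ which avoid $(1,0)$ and represent the framing, and apply the claim. Let $D'\subset D^2$ be a small open disc over which the circles are Legendrian. Choose a smooth map $D^2\to S^2$ which sends $D'$ diffeomorphically onto the complement of the north pole, and everything else to the pole. Its orientation is chosen to match that of the component of $L$. Define $f$ in each torus as the projection to $D^2$ followed by this map, and let $f$ be the north pole elsewhere. Then $f$ is admissible. Since $\Pi_t^{-1}$ is a smooth family of diffeomorphisms, $\bm n=f\circ\Pi$ has the stated preimages at all times. When $L$ is a knot, $Q_H$ is its framing number, which is arbitrary.

To prove (B)(ii), we transfer the given map to $S^3$ by $\Pi_0$ and approximate it by a smooth map $f_0$. Divide $S^2$ into closed cells $\Delta_j$ by parallels and meridians of spacing $\pi/k$. Inside each cell choose a closed disc $D_j$ of regular values of $f_0$ which does not contain $f_0(1,0)$. Then $f_0^{-1}(D_j)$ is a finite union of solid tori on which $f_0$ is the projection. The claim gives a diffeomorphism $\psi$, supported in these tori, such that the fibres of $f_1=f_0\circ\psi^{-1}$ over smaller discs $D_j'$ are Legendrian.

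Let $\chi$ be a smooth nondecreasing function which vanishes near $0$ and satisfies $\chi(s+\pi/k)=\chi(s)+\pi/k$. Applying $\chi$ to both spherical angles defines a smooth map $c_0:S^2\to S^2$. It preserves each cell and has rank two only within compact sets $K_j\subset{\rm int}\,\Delta_j$. Choose a diffeomorphism $c_1$ preserving each cell with $c_1(D_j')\supset K_j$, and put
\begin{equation}
f=c_0\circ c_1\circ f_1 .
\end{equation}
Wherever $df$ has rank two, $f_1$ takes a value in some $D_j'$, and so $\ker df=\ker df_1\subset\xi$. Hence $f$ is admissible, and $f^*\omega$ vanishes near $(1,0)$. At each point, $f$ and $f_0$ take values in a common cell, so their distance is at most $2\pi/k$. This completes the proof of (B).

\section{Electromagnetic knots and Seifert fibration}

For (A) the function $h$ in (\ref{h}) has to be holomorphic, and cutting and pasting is no longer possible. Let $\phi$ be holomorphic in $\mathbb D=\{|W|<10\}$ and real on the real axis, with $\phi$ and $\phi'$ uniformly small. By Rouch\'e's theorem, $w=We^{\phi(W)}$ has a holomorphic inverse $W=G(w)$ on $|w|<3/2$, with $|G|<2$ and $G'\ne0$. We put
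\begin{equation}
w=2z_1z_2,\qquad Z_j=e^{-\phi(G(w))/2}z_j .
\end{equation}
Then $2Z_1Z_2=G(w)=W$ and
\begin{equation}
dZ_1\wedge dZ_2=G'(w)\,\Omega .
\label{Jac}
\end{equation}
The sphere $S^3$ is mapped diffeomorphically onto the nearly round hypersurface
\begin{equation}
\Sigma=\{Z:\ |Z|^2=e^{-{\rm Re}\,\phi(W)},\ |Z|^2<2\}.
\end{equation}

We introduce the variables
\begin{equation}
a=\frac{Z_1+\bar Z_2}{\sqrt2},\qquad b=\frac{\bar Z_1-Z_2}{\sqrt2},
\end{equation}
with arguments $\theta_a,\theta_b$, and we write $\theta=\theta_a+\theta_b$, $\lambda=|Z|^2$, $W=X+iY$. Direct calculation gives
\begin{equation}
|a|^2=\frac{\lambda+X}2,\qquad |b|^2=\frac{\lambda-X}2,\qquad Y=-\sqrt{\lambda^2-X^2}\,\sin\theta,
\end{equation}
\begin{equation}
-{\rm Im}(dZ_1\wedge dZ_2)=\tfrac i2(da\wedge d\bar a+db\wedge d\bar b)
=\tfrac14\left[d\lambda\wedge d\theta+dX\wedge d(\theta_a-\theta_b)\right].
\label{sympl}
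\end{equation}
With $\tau=\sin\theta$, the equation of $\Sigma$ becomes
\begin{equation}
\lambda^2=\exp\left[-\phi(X+\kappa\tau)-\phi(X-\kappa\tau)\right],\qquad \kappa^2=X^2-\lambda^2 .
\label{lam}
\end{equation}
The right-hand side is even in $\kappa$, hence holomorphic in $X$ and $\lambda^2$. For complex $|X|<3$, $|\lambda^2-1|\le1/2$ and $-1\le\tau\le1$, the arguments of $\phi$ have modulus less than $7$. By Cauchy's estimate, the right-hand side is then a contraction of the disc $|\lambda^2-1|\le1/4$. It defines a unique solution $\lambda(X,\tau)$ near $1$, which is holomorphic in $X$, analytic and even in $\tau$, and real for real $X$. We set
\begin{equation}
\Lambda(X)=\frac1{2\pi}\int_0^{2\pi}\lambda(X,\sin\theta)\,d\theta .
\end{equation}

Let $X_-<0<X_+$ be the two solutions of $|X|=e^{-\phi(X)}$ in $(-3,3)$. For real $X$, the equality $\lambda(X,\tau)=|X|$ means $\kappa=0$, and it holds exactly at $X=X_\pm$. Hence $\lambda>|X|$ exactly for $X_-<X<X_+$. Thus $\Sigma$ consists of the Hopf-linked circles $b=0$ and $a=0$, on which $X=X_+$ and $X=X_-$, and of the nested standard tori $X={\rm const}$ with coordinates $\theta_a,\theta_b$.

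Suppose now that $\phi$ satisfies the \emph{closure condition}
\begin{equation}
\Lambda(X)=\Lambda_0-\epsilon X,\qquad \epsilon=\frac{q-p}{q+p}.
\label{closure}
\end{equation}
Then
\begin{equation}
\sigma(X,\theta)=\int_0^\theta\left[\lambda_X(X,\sin\theta')+\epsilon\right]d\theta'
\end{equation}
is $2\pi$-periodic in $\theta$. On $\Sigma$ we have $d\lambda\wedge d\theta=dX\wedge d(\sigma-\epsilon\theta)$, so (\ref{sympl}) becomes
\begin{equation}
-{\rm Im}(dZ_1\wedge dZ_2)=\frac{dX\wedge d\Phi}{2(p+q)},\qquad
\Phi=p\Big(\theta_a+\frac\sigma2\Big)-q\Big(\theta_b-\frac\sigma2\Big).
\label{Phi}
\end{equation}
We define $f:S^3\to S^2$ by
\begin{equation}
u=\sqrt{\frac{1-g}g}\,e^{i\Phi},\qquad g=\frac{X_+-X}{X_+-X_-},
\end{equation}
and put $\bm n=f\circ\Pi$. From (\ref{Jac}) and (\ref{Phi}) we obtain
\begin{equation}
H=dg\wedge d\Phi=\frac{2(p+q)}{X_+-X_-}\,{\rm Im}\left[G'(2\alpha\beta)\,d\alpha\wedge d\beta\right].
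\label{field}
\end{equation}
This is a real-analytic Bateman solution of (\ref{Maxwell}), and it vanishes nowhere.

Its magnetic lines at time $t$ are the images under $\Pi_t^{-1}$ of the two circles and of the level curves of $(X,e^{i\Phi})$. On each torus, the map $(\theta_a,\theta_b)\mapsto(\theta_a+\sigma/2,\theta_b-\sigma/2)$ preserves $\theta$, so it is a diffeomorphism isotopic to the identity. The level curves are therefore $(p,q)$ torus knots. Two of them on different tori have linking number $\pm pq$, which gives $|Q_H|=pq$. A spatial reflection reverses the sign.

It remains to examine $f$ at the two circles. As a function of $(X,\theta)$, the quantity $4|ab|^2=\lambda^2-X^2$ has simple zeros at $X_\pm$. Hence $\sqrt{g(1-g)}$ equals $|ab|$ times a smooth function of $(X,\theta)$. Since $|ab|\,d\theta_a$ and $|ab|\,d\theta_b$ are bounded, $f$ is Lipschitz. The identity
\begin{equation}
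\partial_\mu(H^{\mu\nu}\partial_\nu\bm n)=\partial_\mu\partial_\nu(H^{\mu\nu}\bm n)-\partial_\mu(\bm n\,\partial_\nu H^{\mu\nu})=0
\end{equation}
shows that (\ref{FE}) holds everywhere in the sense of distributions, and classically off the two lines. Ferreira's solutions of higher winding have conical lines of the same kind. Here they are unavoidable: a smooth map with nowhere vanishing $f^*\omega$ is a circle bundle $S^3\to S^2$, and so has $|Q_H|=1$.

For $\phi=0$ and $p=q=1$ we get the Hopf map $u=a/b$. This is the Ra\~nada solution considered in \cite{SH}, referred to different axes.

\section{Solution of the closure condition}

We now show that $\Lambda(X)=\Lambda_0-\epsilon X$ has a small real solution $\phi$ for every small real $\epsilon$. As in Guillemin's construction of surfaces with all geodesics closed \cite{Gui}, the linearized problem is an averaging operator. We avoid a loss of derivatives by working in the complex domain, on a set of values of $X$ that moves with $\phi$. Below, $C$ denotes absolute constants.

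Put $\ell(W)=10-|W|$. Let $\mathcal X$ be the Banach space of holomorphic functions on $\mathbb D$, not necessarily real, with
\begin{equation}
\phi(0)=0,\qquad \|\phi\|=|\phi'(0)|+\sup\ell^{3/4}|\phi''|<\infty .
\end{equation}
We have $|\phi|+|\phi'|\le C\|\phi\|$ on $\mathbb D$, so $\lambda$ and $\Lambda$ are defined by (\ref{lam}) when $\|\phi\|$ is small. Let $\mathcal X_0$ be the subspace $\phi'(0)=0$. We also put
\begin{equation}
J(\zeta)=\frac{\zeta+\zeta^{-1}}2,\qquad \delta(X)=\frac{101}{20}-\frac{|X-1|+|X+1|}2 .
\end{equation}
The function $\delta$ is concave and $1$-Lipschitz, with maximum $\delta(\pm1)=81/20$. The elliptic domain $\mathcal U=\{\delta>0\}$ is the image of $1\le|\zeta|<10$ under $J$, and there $\delta(J(\zeta))$ is comparable to $\ell(\zeta)$. Let $\mathcal Y$ be the Banach space of holomorphic functions $K$ on $\mathcal U$ with $\sup\delta^{1/4}|K|<\infty$.

\medskip\noindent\emph{Step 1: continuation of $\lambda$.}
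Let $4<|\zeta|<10$ and let $\|\phi\|$ be small. By contraction, the equation
\begin{equation}
\mu_1=\exp\left[-\phi(\zeta)-\phi(\mu_1/\zeta)\right],\qquad |\mu_1-1|\le1/8,
\end{equation}
has a unique solution $\mu_1=1+O(\|\phi\|)$. We define
\begin{equation}
X_\phi(\zeta)=\frac{\zeta+\mu_1/\zeta}2,\qquad \kappa_1=\frac{\zeta-\mu_1/\zeta}2 .
\end{equation}
Then $\kappa_1^2=X_\phi^2-\mu_1$ and $3/2<|\kappa_1|<6$. For $0\le\tau\le1$ and $|\mu-\mu_1|\le(1-\tau)/8$, let $\kappa$ be the root of $X_\phi^2-\mu$ near $\kappa_1$. It satisfies $|\kappa-\kappa_1|\le(1-\tau)/8$. The points
\begin{equation}
W_\pm=X_\phi\pm\kappa\tau=\frac{1\pm\tau}2\,\zeta+\frac{1\mp\tau}2\,\frac{\mu_1}\zeta\pm\tau(\kappa-\kappa_1)
\end{equation}
obey, since $|\mu_1/\zeta|\le9/32$,
\begin{equation}
\ell(W_\pm)\ge\ell(\zeta)+1-\tau,\qquad |W_+-\zeta|=|W_--\mu_1/\zeta|\le7(1-\tau).
\label{inside}
\end{equation}
Hence the map $\mu\mapsto\exp[-\phi(W_+)-\phi(W_-)]$ is well defined and takes values within $C\|\phi\|(1-\tau)$ of $\mu_1$. Its derivative is $O(\|\phi\|)$, so it is a contraction of the disc $|\mu-\mu_1|\le(1-\tau)/8$.

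The fixed point $\mu$ is the uniform limit of the iterates of $\mu_1$. It is therefore continuous in $\tau$, and holomorphic in $\zeta$ and along complex lines in $\phi$. For $|\zeta|<11/2$ we have $|X_\phi|<3$, and uniqueness gives $\mu=\lambda(X_\phi(\zeta),\tau)^2$.

\medskip\noindent\emph{Step 2: continuation of $\Lambda''$.}
Write (\ref{lam}) as
\begin{equation}
F(X,\lambda,\tau)\equiv2\log\lambda+\phi(X+\kappa\tau)+\phi(X-\kappa\tau)=0 .
\end{equation}
Implicit differentiation gives
\begin{equation}
\lambda_X=-\frac{F_X}{F_\lambda},\qquad
\lambda_{XX}=-\frac{F_{XX}+2F_{X\lambda}\lambda_X+F_{\lambda\lambda}\lambda_X^2}{F_\lambda}.
\label{implicit}
\end{equation}
We evaluate these expressions at $(X_\phi(\zeta),\sqrt\mu,\tau)$ for all $4<|\zeta|<10$. There $|\kappa|>1$, $F_\lambda=2/\lambda+O(\|\phi\|)$ and $F_X=O(\|\phi\|)$. The second derivatives of $F$ depend linearly on $\phi'(W_\pm)$ and $\phi''(W_\pm)$ with bounded coefficients, apart from the term $-2/\lambda^2$ in $F_{\lambda\lambda}$. So (\ref{inside}) gives
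\begin{equation}
|\lambda_{XX}|\le C\|\phi\|\,(\ell(\zeta)+1-\tau)^{-3/4}.
\end{equation}
Consequently the function
\begin{equation}
N_\phi(\zeta)=\frac2\pi\int_0^1\frac{\lambda_{XX}\,d\tau}{\sqrt{1-\tau^2}}=\sum_{k\in\mathbb Z}n_k\zeta^k
\end{equation}
is holomorphic in $4<|\zeta|<10$ and satisfies
\begin{equation}
|N_\phi|\le C\|\phi\|\,\ell^{-1/4},\qquad
N_\phi(\zeta)=\Lambda''(X_\phi(\zeta))\quad\text{for }4<|\zeta|<\tfrac{11}2 .
\label{N}
\end{equation}

\medskip\noindent\emph{Step 3: an equation in $\mathcal Y$.}
We define a function $T(\phi)$ on $\mathcal U$ by
\begin{equation}
T(\phi)(J(\zeta))=n_0+\sum_{k\ge1}n_k(\zeta^k+\zeta^{-k}).
\end{equation}
For $|\zeta|\ge6$, the sum $\sum_{k<0}n_k\zeta^k$ is bounded by $C\sup_{|\zeta|=5}|N_\phi|$. By (\ref{N}) and the maximum principle, $\sum_{k\ge0}n_k\zeta^k$ is then bounded by $C\|\phi\|\ell^{-1/4}$ on $\mathbb D$. Thus $\|T(\phi)\|_{\mathcal Y}\le C\|\phi\|$. The map $T$ is bounded, and each of its point values is holomorphic along complex lines in $\phi$. By Cauchy's estimates, it is a holomorphic map from a small ball of $\mathcal X$ to $\mathcal Y$.

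We claim that $T(\phi)=0$ implies $\Lambda''=0$. The image $\Gamma$ of $|\zeta|=5$ under $X_\phi$ is $C^1$-close to an ellipse, so it is a positively oriented Jordan curve in $|X|<3$. With $K=\Lambda''$, Green's formula and (\ref{N}) give
\begin{equation}
\iint_{{\rm int}\,\Gamma}|K'|^2=\frac1{2i}\oint_\Gamma\bar K\,dK=\pi\sum_{k\in\mathbb Z}k\,|n_k|^2\,5^{2k}.
\end{equation}
If $T(\phi)=0$, then $n_k=0$ for $k\ge0$, and the right-hand side is not positive. So $K$ is constant, and this constant is $n_0=0$.

\medskip\noindent\emph{Step 4: the linearized operator.}
From (\ref{lam}) we have, uniformly in $|X|<3$,
\begin{equation}
\Lambda=1-M\phi+O(\|\phi\|^2),\qquad
(M\phi)(X)=\frac1\pi\int_0^\pi\phi\big(X+\sqrt{X^2-1}\cos\theta\big)\,d\theta .
\label{lin}
\end{equation}
The function $M\phi$ is holomorphic in $\mathcal U$. By Laplace's integral, $M$ sends $W^n$ to the Legendre polynomial $P_n(X)$. Since $X_\phi=J+O(\|\phi\|)$, Eq.~(\ref{N}) on $|\zeta|=5$ shows that
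\begin{equation}
DT(0)\phi=-(M\phi)'' .
\end{equation}
We claim that this bounded operator is a bijection from $\mathcal X_0$ to $\mathcal Y$. It is injective, because $\sum_{n\ge2}\phi_nP_n$ is affine on $[-1,1]$ only if all the Taylor coefficients $\phi_n$ vanish.

For surjectivity, let $K\in\mathcal Y$. Choose $R$ with $R''=-K$ whose Legendre coefficients $R_n=(n+\frac12)\int_{-1}^1RP_n\,dX$ vanish for $n=0,1$. Then $R$ and $R'$ are bounded on $\mathcal U$, and $R''=O(\delta^{-1/4})$. Cauchy's estimate gives $R'''=O(\delta^{-5/4})$. For $|W|<1$ we put
\begin{equation}
S(W)=\int_{-1}^1\frac{R(X)\,dX}{\sqrt{1-2XW+W^2}},\qquad
\phi=WS'+\tfrac12S=\sum_{n\ge2}R_nW^n .
\end{equation}
For real $1/10<W<1$, we write $1-2XW+W^2=2W(J-X)$ with $J=J(W)$, and split the integral as $\int_{-1}^J-\int_1^J$. The substitutions $X=(1-v^2)J\pm v^2$ then give
\begin{equation}
S(W)=\sum_\pm\Big(1\mp\frac1W\Big)\int_0^1R\big((1-v^2)J(W)\pm v^2\big)\,dv .
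\label{S}
\end{equation}
Since $\mathcal U$ is convex, the right-hand side is holomorphic for $1/10<|W|<10$, and it continues $S$ to $\mathbb D$. For $1\le|W|<10$, the concavity of $\delta$ gives
\begin{equation}
\delta\big((1-v^2)J\pm v^2\big)\ge\max\{\delta(J),4v^2\}\ge C^{-1}(\ell(W)+v^2).
\end{equation}
So $S''$ and $S'''$ are bounded by a multiple of
\begin{equation}
\int_0^1(\ell+v^2)^{-5/4}dv\le C\ell^{-3/4}.
\end{equation}
Hence $\phi\in\mathcal X_0$. The functions $M\phi$ and $R$ have the same Legendre coefficients, so they coincide, and $DT(0)\phi=K$.

\medskip\noindent\emph{Step 5: conclusion.}
We have $T(0)=0$ and $DT(0)W=0$. By the implicit function theorem, for each small $\gamma\in\mathbb C$ there is a unique small $\tilde\phi_\gamma\in\mathcal X_0$ with $T(\gamma W+\tilde\phi_\gamma)=0$. It is holomorphic in $\gamma$ and of order $\gamma^2$. The map $T$ commutes with complex conjugation of Taylor coefficients, so $\phi=\gamma W+\tilde\phi_\gamma$ is real for real $\gamma$.

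By Step 3, $\Lambda$ is affine. By (\ref{lin}), $\Lambda=\Lambda_0-\epsilon X$ with $\Lambda_0=1+O(\gamma^2)$ and $\epsilon=\gamma+O(\gamma^2)$. As $\gamma$ varies, $\epsilon$ covers an interval $(-\epsilon_0,\epsilon_0)$. Thus (\ref{closure}) is solved whenever $|q-p|<\epsilon_0(q+p)$.

\section{Electromagnetism implied by the new Hopfions}

All the fields obtained above have the form $H=\Pi^*{\rm Re}(h\Omega)$ with $h$ smooth on $S^3$. From (\ref{SD}) and $\Omega\wedge\Omega=0$ we get $\bm E\cdot\bm B=0$ and $|\bm E|=|\bm B|$. Since $\nabla\alpha$ and $\nabla\beta$ are $O(r^{-2})$, the fields are $O(r^{-4})$ and the energy is finite. Together with Secs.~3 and 4, this completes the proof of (A).

The current three-form $d{*H}$ is pulled back from $S^3$. The current is therefore tangent to the light rays of $\Pi$, that is, $\bm j=\rho\bm v$ with $|\bm v|=1$. It feels no Lorentz force, because $H$ annihilates the rays, and the total charge vanishes by Stokes' theorem. In particular $\bm E\cdot\bm j=0$, and the energy is conserved.

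At $t=0$ the map $\Pi_0$ is conformal, with factor $2/(1+r^2)=1-{\rm Re}\,\alpha$. The form ${\rm Re}(h\Omega)$ has norm $|h|$ on $S^3$. Hence
\begin{equation}
\mathcal E=\frac12\int d^3x\,(\bm E^2+\bm B^2)=\int_{S^3}(1-{\rm Re}\,z_1)\,|h|^2\,d{\rm vol}.
\end{equation}
For Ra\~nada's knot $|h|=2$, and we recover the value $8\pi^2$ of \cite{SH}.

For the vacuum knots (\ref{field}), the relations $\Lambda(X_\pm)=|X_\pm|$ give $X_+-X_-=2\Lambda_0/(1-\epsilon^2)$, and Step 5 gives $G'=1-4\epsilon z_1z_2+O(\epsilon^2)$. The terms linear in $\epsilon$ integrate to zero. Using $(p+q)^2(1-\epsilon^2)=4pq$, we find
\begin{equation}
\mathcal E=8\pi^2|Q_H|\left[1+O(\epsilon^2)\right].
\end{equation}

\section{Summary}

The correspondence between Ra\~nada's knot and the CNLSM extends to all maps $S^3\to S^2$ with Legendrian fibres. These maps are uniformly dense and realize every framed link. Infinitely many Seifert fibrations occur among the source-free solutions, which are null electromagnetic knots of Hopf index $pq$ with all magnetic lines closed on $\mathbb R^3\cup\{\infty\}$.

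The vacuum result is perturbative. We have not computed $\epsilon_0$, and we do not know whether every pair $(p,q)$, for instance the trefoil $(2,3)$, occurs in the vacuum. We control the magnetic lines, or by duality the electric lines, which is what the CNLSM and the question of \cite{BP} require. We do not claim that both families close simultaneously.

\begin{thebibliography}{99}
\bibitem{Ranada} A.~F.~Ra\~nada, Lett. Math. Phys. {\bf 18} (1989) 97.
\bibitem{RT} A.~F.~Ra\~nada and J.~L.~Trueba, Phys. Lett. A {\bf 232} (1997) 25.
\bibitem{AT} M.~Array\'as and J.~L.~Trueba, J. Phys. A {\bf 48} (2015) 025203.
\bibitem{Kedia} H.~Kedia, I.~Bialynicki-Birula, D.~Peralta-Salas and W.~T.~M.~Irvine, \emph{Tying knots in light fields}, arXiv:1302.0342.
\bibitem{Bode} B.~Bode, \emph{Stable knots and links in electromagnetic fields}, arXiv:2102.12298.
\bibitem{BP} B.~Bode and D.~Peralta-Salas, \emph{The topology of stable electromagnetic structures and Legendrian fields on the 3-sphere}, arXiv:2302.01043, Sec.~1.3.
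\bibitem{Fer} L.~A.~Ferreira, \emph{Exact time dependent Hopf solitons in $3+1$ dimensions}, arXiv:hep-th/0601235.
\bibitem{SH} C.-G.~Shi and M.~Hirayama, \emph{Cross-fertilization of Ferreira's Hopfions and electromagnetic knots}, arXiv:0901.2179.
\bibitem{BGJ} T.~D.~Brennan, S.~E.~Gralla and T.~Jacobson, Class. Quantum Grav. {\bf 30} (2013) 195012.
\bibitem{MA} G.~Menon and R.~Adhikari, \emph{Further results on null and force-free electromagnetic fields}, arXiv:2603.14046.
\bibitem{GJ} S.~E.~Gralla and T.~Jacobson, Mon. Not. R. Astron. Soc. {\bf 445} (2014) 2500.
\bibitem{Geiges} H.~Geiges, \emph{An Introduction to Contact Topology} (Cambridge University Press, 2008).
\bibitem{Etnyre} J.~B.~Etnyre, \emph{Legendrian and transversal knots}, in Handbook of Knot Theory (Elsevier, 2005).
\bibitem{Gui} V.~Guillemin, \emph{The Radon transform on Zoll surfaces}, Adv. Math. {\bf 22} (1976) 85.
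\end{thebibliography}

\end{document}
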